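# Fano schemes of intersections of two quadrics: windows and symmetric powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the derived category of the Fano scheme of $k$-planes on a smooth intersection of two quadrics decomposes into derived categories of symmetric powers of the associated hyperelliptic or stacky curve. This establishes, for every genus and every $k$, two conjectures of Belmans, Bose, Frei, Gould, Hotchkiss, Lamarche, Petok, Rodriguez Avila and Shah. The proof passes through a flop between a vector bundle on a Grassmannian and a stack of framed pencils of symmetric forms, and then removes the framing one vector at a time.

## 1. Introduction

The linear spaces on a smooth intersection of two quadrics are governed by a curve. In $\mathbb P^{2g+1}$ this is the hyperelliptic curve $C$ branched at the singular members of the pencil. The $(g-1)$-planes form the Jacobian of $C$ [Re], and the $(g-2)$-planes form the moduli space of stable rank two bundles on $C$ with fixed odd determinant [DR]. In $\mathbb P^{2g}$, the role of $C$ is played by a stacky projective line.

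The curve also appears in derived categories. The derived category of the intersection consists of the derived category of the curve and exceptional line bundles [BO, Ku]. The derived category of the moduli space of rank two bundles consists of derived categories of symmetric powers of $C$ [TT, Te]. Belmans et al. conjectured that these are the extreme cases of a decomposition valid for planes of every dimension [BBF+, Conjectures A and D]. We prove both conjectures.

### 1.1. Main results

Let $Q_1\cap Q_2\subset\mathbb P(V)$ be smooth, where $N=\dim V$ is $2g+2$ or $2g+1$ and $g\ge2$. Let $F_k$ be its Fano scheme of $k$-planes. The singular quadrics give points $z_1,\dots,z_N\in\mathbb P^1$, and hence hyperplanes $H_1,\dots,H_N$ in $\mathbb P^i=\operatorname{Sym}^i\mathbb P^1$.

For even $N$, put $\mathsf S^i=\operatorname{Sym}^iC$. For odd $N$, let $\mathsf S^i$ be the fibre product of the square root stacks of $\mathbb P^i$ along the $H_s$, as in [Fo].

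**Theorem A.** *For $0\le k\le g-2$, the category $D^b(F_k)$ has a semiorthogonal decomposition into copies of $D^b(\mathsf S^i)$, $0\le i\le k+1$. The number of copies of $D^b(\mathsf S^i)$ is*
$$\binom{2g-4-k-i}{k+1-i}+2\binom{2g-4-k-i}{k-i}\quad(N=2g+2),\qquad \binom{2g-3-k-i}{k+1-i}\quad(N=2g+1).$$

Here $\binom n0=1$ and $\binom n{-1}=0$ for all $n$. For odd $N$ the stacks $\mathsf S^i$ have full exceptional collections [Fo, §2], and therefore so does $F_k$.

Put $m=k+1$ and $h=N-2m-2\ge1$, so that $h$ is the Fano index of $F_k$. Let $\mathcal U$ be the tautological bundle on $\operatorname{Gr}(m,V)$. The category $D^b(F_k)$ is a category of matrix factorizations on
$$Y=\operatorname{Tot}\big((\operatorname{Sym}^2\mathcal U)^{\oplus2}\big)\longrightarrow B=(\operatorname{Sym}^2V)^{\oplus2},$$
with potential pulled back from $B$. We first decompose $D^b(Y)$, which does not depend on the quadrics. The components are categories $\mathcal B_i$, defined in §2.3.

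**Theorem B.** *There is a $B$-linear semiorthogonal decomposition of $D^b(Y)$ into copies of $\mathcal B_0,\dots,\mathcal B_m$. The number of copies of $\mathcal B_i$ is the coefficient of $v^{m-i}$ in*
$$(1+v)^h(1-v^2)^{1-2\lceil h/2\rceil}.$$

To prove this, we add $h$ copies of $\mathcal U$ to the fibres of $Y$. The resulting Calabi–Yau variety is a GIT quotient of a representation that is not quasi-symmetric. Nevertheless, an identity for Kempf–Ness weights (Lemma 2.1) shows that Kapranov's bundles form a window for the opposite quotient as well. Theorem 4.2 identifies the image of this window.

We then filter by the generic corank of the pencil and remove the $h$ added vectors one at a time (§3). Each vector contributes a factor $1+v$. Hyperbolic summands of the pencil contribute the powers of $1-v^2$. Finally, §5 identifies matrix factorizations on $\mathcal B_i$ with $D^b(\mathsf S^i)$.

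### 1.2. Related work

Theorem A is due to Bondal–Orlov and Kuznetsov for $k=0$ [BO, Ku], and to Tevelev and Torres for $k=g-2$ and even $N$ [TT, Te]. Fonarev conjectured the case $k=g-2$ with $N$ odd [Fo]. For general $k$ and even $N$, Fonarev and Kuznetsov embedded one copy of $D^b(C)$ [FK]. The multiplicities were predicted from the cohomology computed by Chen, Vilonen and Xue [CVX]. Ji and Suzuki proved the motivic analogue for $k\le1$ [JS], and Shah constructed Clifford components for orthogonal Grassmannian fibrations [Sh].

We use the window theory of Segal, Halpern-Leistner and Ballard–Favero–Katzarkov [Se, HL, BFK]. Its combination with matrix factorizations follows the pattern of [ADS, RS]. Proposition 2.6 is a decomposition of the kind constructed in [ŠVdB2, BPT], and we give a direct proof. Toda [To] and Jiang–Zong [JZ] decompose Grassmannians of two-term complexes recursively, using flag correspondences and their adjoints. Proposition 3.4 is a version of that recursive step for pencils. The use of Serre duality in Theorem 4.2 goes back to Bridgeland [Br].

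### 1.3. Conventions and notation

We work over $\mathbb C$. Functors are derived, categories are dg enhanced, and generation allows direct summands. In $\langle\mathcal A_1,\mathcal A_2\rangle$ there are no maps from $\mathcal A_2$ to $\mathcal A_1$.

A functor $F:\mathcal A\to\mathcal A'$ is a *localization* if $\mathcal A/\ker F\to\mathcal A'$ is fully faithful and its image generates. A *filtration with factors* $\mathcal F_1,\mathcal F_2,\dots$ is a finite descending chain of thick subcategories, ending in zero, in which the $n$-th term has a localization onto $\mathcal F_n$ whose kernel is the next term.

**Lemma 1.1.** *A localization that respects semiorthogonal decompositions restricts to a localization on each component.*

*Proof.* It suffices to treat two components. The projections commute with $F$, so they preserve $\ker F$. A map from $\mathcal A_2$ to an object of $\ker F$ factors through the $\mathcal A_2$-component of that object, and dually for $\mathcal A_1$. Verdier's criterion gives full faithfulness, and generation follows by projecting. ∎

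The *weights* of a perfect complex at a point, for a torus fixing it, are the characters in the cohomology of its derived fibre. By semicontinuity, they are restrictions of weights at any equivariant degeneration of the point.

## 2. Framed pencils and their weights

In this section we describe the stack of framed pencils and prove the weight estimates used later.

### 2.1. Flags and stability

For arbitrary $m,d\ge0$, put $U=\mathbb C^m$ and
$$X_{m,d}=\operatorname{Hom}(U,V)\oplus(\operatorname{Sym}^2U)^{\oplus2}\oplus U^{\oplus d},\qquad \mathfrak A_{m,d}=[X_{m,d}/(GL(U)\times\mathbb G_m^d)].$$
Write a point as $x=(\phi,p,\psi)$, and regard $p(z)=p_1+zp_2$ as a pencil of maps $U^\vee\to U$. The torus $\mathbb G_m^d$ scales the framing vectors $\psi_1,\dots,\psi_d$. Weights always refer to subtori of $GL(U)$.

The map $x\mapsto\phi_*p$ sends $\mathfrak A_{m,d}$ to $B$. The functors in the filtrations below are $B$-linear and equivariant for the scaling of $p$.

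A Kronecker module $A=(E\rightrightarrows F)$ has *rank* $\dim E-\dim F$. Call it *surjective* if its pencil is generically surjective. Such a module is the sum of a regular module, that is, a torsion sheaf on $\mathbb P^1$, and of indecomposables $I_a$ of dimension $(a+1,a)$. Let $\tau_z$ be the simple regular modules. Let $\mathcal T_n$ and $\mathcal C_a$ be the stacks of surjective modules of dimension $(n,n)$ and $(a+1,a)$.

A *flag* at $x$ is a pair of subspaces $E\subset U^\vee$ and $F\subset U$ such that
$$\langle E,F\rangle=0,\qquad \langle E,\psi_s\rangle=0,\qquad \phi(F)=0,\qquad p_i(E)\subset F.$$
It determines a Kronecker module $A$, and a point $x'$ on $U'=E^\perp/F$ called the *reduction*.

Let $\lambda$ act with weights $1,0,-1$ on $U_+=E^\vee$, $U'$ and $U_-=F$. Flags of a given dimension form the attracting stack $[X^{\lambda\le0}/P_\lambda]$. It has a proper map $f$ to $\mathfrak A_{m,d}$ and a map $\mathrm{gr}$ to the $\lambda$-fixed stack of pairs $(A,x')$. Put $\operatorname{Ind}=f_*\mathrm{gr}^*$.

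The fixed point $(A,x')$ is a direct sum $H(A)\oplus x'$. We call a summand $H(\tau_z)$ a *pair*, and a summand $H(I_a)$ a *block of size $a$*. Each has its own cocharacter, so we may speak of *pair weights* and *block weights*. The cocharacter of a pair is conjugate to its inverse.

The *defect* $\delta(x)$ is the dimension over $\mathbb C(z)$ of
$$\{e\in U^\vee\otimes\mathbb C(z):\ p(z)e=0,\ \langle e,\psi_s\rangle=0,\ \phi p_1e=\phi p_2e=0\}.$$
It bounds the generic nullity of every flag. For a surjective flag, these vectors annihilate $F=p(z)E$ and map onto the corresponding vectors for $x'$. Hence
$$\delta(x)=\operatorname{rk}A+\delta(x'). \tag{2.1}$$

The same formula holds after forgetting some of the $\psi_s$. Let $c(x)$ be the defect after forgetting all of them. An open substack is *good* if it is defined by upper bounds on such defects. By (2.1), reduction along a surjective flag of rank $r$ lowers all the bounds by $r$, and we understand reductions to lie in the resulting good open substack. Put
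$$\mathfrak X_{m,d}=\{\delta=0\},\qquad \mathfrak U^{\le c}=\{x\in\mathfrak U: c(x)\le c\}.$$

For a cocharacter $\lambda=(\lambda_i)$, let $\Sigma^+$ be the sum of its positive entries and $-\Sigma^-$ the sum of its negative entries. Let $n_\pm(s)$ count the $i$ with $\pm\lambda_i>s$. Let $\eta_\lambda$ be the weight of $\det X^{\lambda>0}\otimes(\det\mathfrak{gl}^{\lambda>0})^{-1}$.

**Lemma 2.1.** *Choose the linearization for which $x$ is destabilized by those $\lambda$ with $x\in X^{\lambda\le0}$ and $\sum\lambda_i>0$.*

1. *The semistable locus is $\mathfrak X_{m,d}$. For the opposite linearization, it is the locus where $\phi$ is injective.*
2. *The Kempf–Ness centres consist of sums of blocks and a semistable point. On a block of size $a$, the Kempf–Ness cocharacter is $1/(2a+1)$ times the cocharacter of the block, up to a common factor.*
3. *For every $\lambda$,*
$$\eta_\lambda=(m+d+2)\Sigma^++(N-m)\Sigma^-+\int_0^\infty\big(n_+(s)-n_-(s)\big)^2ds. \tag{2.2}$$

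*Proof.* If $x\in X^{\lambda\le0}$, then $((U_{\le s})^\perp,U_{<-s})$ is a flag of rank $n_+(s)-n_-(s)$. The integral of this rank is $\sum\lambda_i$. So $x$ is unstable exactly when it has a flag of positive rank. For the opposite linearization the condition is a flag of negative rank, which means $\ker\phi\ne0$.

The coefficients of the vectors defining $\delta(x)$ generate a sum $I(x)$ of $\delta(x)$ modules $I_a$. It is a flag, because there are no nonzero maps from $I_a$ to the dual of $I_b$. This proves (1).

The reduction along $I(x)$ is semistable by (2.1), and each $I_a$ is a stable Kronecker module. The Kirwan–Ness criterion now gives (2).

For (3), use $2y^+=|y|+y$ to write
$$\eta_\lambda=N\Sigma^-+(d+4)\Sigma^++(m-1)(\Sigma^+-\Sigma^-)+\sum_{i<j}\big(|\lambda_i+\lambda_j|-|\lambda_i-\lambda_j|\big).$$
Each summand equals $2\operatorname{sgn}(\lambda_i\lambda_j)\min(|\lambda_i|,|\lambda_j|)$. So the last sum is the integral in (2.2) minus $\Sigma^++\Sigma^-$. ∎

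The integral is positive whenever $\sum\lambda_i\neq0$. By (2.1), the stratification restricts to every good open substack. We use the window theorem in the following form [HL].

* **(W1)** Suppose that on each centre the largest weight of $M$ minus the smallest weight of $M'$ is less than $\eta_\lambda$. Then restriction to the semistable locus preserves $\operatorname{Hom}(M,M')$.
* **(W2)** Choose $\eta_\lambda$ consecutive integers for each centre. Every perfect complex on the semistable locus has an extension with weights in these intervals.

We also use the adjunction underlying this theorem. If $M$ has weights at most $y$ on the fixed stack, with weight $y$ part $M^y$, and $P$ has weight $y$, then
$$\operatorname{Hom}(M,\operatorname{Ind}P)=\operatorname{Hom}(M^y,P). \tag{2.3}$$

### 2.2. Weight estimates

Throughout this subsection, $M$ is a perfect complex on a good open substack.

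**Lemma 2.2.** *Let a torus act on $\mathbb A^n$ through a primitive character $\beta$. Let $\chi$ be a weight at the origin of an equivariant perfect complex. Then either $\chi|_{\ker\beta}$ is a weight at some nonzero point, or two weights at the origin in $\chi+\mathbb Z\beta$ differ by at least $n\beta$.*

*Proof.* Apply (W1) on $[\mathbb A^n/\mathbb G_m]$ to the summand on which $\ker\beta$ acts through $\chi$. ∎

**Lemma 2.3.** *Suppose that the pair weights of $M$ are at most $w$, and its weights on blocks of size $b$ are at most $Y(b)$. If $(y,w,\dots,w)$ is a joint weight for a block of size $b$ and $n$ pairs, then*
$$y\le\max_{0\le i\le n}\big(Y(b+i)-iw-n+i\big).$$

*Proof.* We use induction on $n$. A nonsplit extension $0\to\tau_z\to I_{b+1}\to I_b\to0$ gives a line through the point, on which the block and one pair act through $(1,-1)$. This line stays in the good open substack by (2.1).

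By Lemma 2.2, either $y+w$ is a weight of a block of size $b+1$, or $(y+t,w-t)$ is a weight at the origin for some $t\ge1$. In both cases the other $n-1$ pairs keep the weight $w$, and the induction hypothesis gives the bound. ∎

Lower bounds follow by applying the lemma to $M^\vee$.

Fix $w$, and define line bundles on stacks of Kronecker modules by
$$\mathcal L_t=(\det U_+)^t\otimes(\det U_-)^{t-w}.$$
If $M$ has pair weights at most $w$, let $\pi_nM$ be the weight $nw$ part of its restriction to the fixed stack with $A\in\mathcal T_n$.

The good moduli space of $\mathcal T_n$ is $\mathbb P^n$. The stabilizers of closed points act trivially on $\pi_nM\otimes\mathcal L_t^{-1}$, so this complex descends to $\mathbb P^n$. We therefore regard $\pi_nM$ and $\mathcal L_t$ as living over $\mathbb P^n$, where $\mathcal L_{t+1}=\mathcal L_t\otimes\mathcal O(1)$.

We say that $M$ is *marked by $t$* if $\pi_1M$ has the form $\mathcal L_t\boxtimes P$. Then every $\pi_nM$ has this form. Indeed, its pullback to $(\mathbb P^1)^n$ has this form, and the symmetric group acts trivially on the second factor, as one sees at a fixed point.

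Fix also an integer $u$. Call $M$ *$j$-bounded* if its pair weights are at most $w$ and its weights on blocks of size $b$ are at most $u+bw-\min(j,b+1)$.

**Lemma 2.4.** *Let $M$ be $j$-bounded and $a\ge j$. On the fixed stack with $A\in\mathcal C_a$, the weights of $M$ are at most $u-j+aw$. The part of this weight has the form $\mathcal L_{u-j}\boxtimes\partial_{a,j}M$.*

*Moreover, $\partial_jM:=\partial_{j,j}M$ is marked by $u-j$, and it vanishes exactly when $M$ is $(j+1)$-bounded.*

*Proof.* Every module in $\mathcal C_a$ degenerates to $I_0\oplus\tau_{z_1}\oplus\dots\oplus\tau_{z_a}$. Let $(\nu,\mu_1,\dots,\mu_a)$ be a joint weight there, with exactly $n$ of the $\mu_i$ equal to $w$. Lemma 2.3 gives $\nu\le u-\min(j,n+1)$. Hence $\nu+\sum\mu_i\le u-j+aw$, with equality only for $(u-j,w,\dots,w)$.

So the top part, twisted by $\mathcal L_{u-j}^{-1}$, has weight zero on every Harder–Narasimhan centre of $\mathcal C_a$. By (W1) it is determined by its restriction to the open stratum $\{I_a\}$, and it is therefore constant along $\mathcal C_a$.

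Taking $a=j+1$ and restricting to $\{I_j\}\times\mathcal T_1$ proves the marking. For $b\ge j$, the module $I_b$ degenerates to the sum of $I_j$ and $b-j$ simple regular modules. This proves the last assertion. ∎

Next we estimate the weights of induced objects. For commuting cocharacters $\lambda$ and $\mu$, let $\kappa(\lambda,\mu)$ be the sum of $-\beta(\mu)$ over the weights $\beta$ with $\beta(\lambda)>0>\beta(\mu)$ of the virtual representation
$$X_{m,d}-\mathfrak{gl}(U)=NU^\vee+dU+(\operatorname{Sym}^2U-\Lambda^2U)+U\otimes(U-U^\vee). \tag{2.4}$$
Since $\kappa$ depends only on characters, it can be computed as if regular modules were sums of simple ones.

**Lemma 2.5.** *Let $\mu$ fix $x$. The $\mu$-weights of $\operatorname{Ind}P$ at $x$ are at most the maximum, over the $\mu$-stable flags at $x$, of $\kappa(\lambda,\mu)$ plus the largest $\mu$-weight of $P$.*

*Suppose that along one component of the variety of $\mu$-stable flags, neither $X_{m,d}$ nor $\mathfrak{gl}(U)$ has a weight with $\beta(\lambda)>0>\beta(\mu)$. Suppose that this component gives the bound $y$ and all others give smaller bounds. Then the weight $y$ part of $\operatorname{Ind}P$ on the $\mu$-fixed stack is induced from that component.*

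*Proof.* Factor $f$ through the product of $X_{m,d}$ with a flag variety, and use the Koszul resolution of the attracting stack. The Koszul terms raise weights by at most the contribution of $X_{m,d}$ to $\kappa$.

Filter the cohomology of the flag variety by its Białynicki-Birula strata. Local cohomology along a stratum lowers weights by at least the contribution of $\mathfrak{gl}(U)$. Under the second hypothesis, only the $\mu$-fixed Koszul terms on the open stratum reach the weight $y$. ∎

For flags of dimension $(k_+,k_-)$, Grothendieck duality gives $(\operatorname{Ind}P)^\vee=\operatorname{Ind}(P^\vee\otimes\omega)$ up to a shift. Up to a character of $\mathbb G_m^d$,
$$\omega=(\det U_+)^{m+d+2+k_+-2k_-}\otimes(\det U_-)^{m-N-k_-}\otimes(\det U')^{3k_+-k_-}. \tag{2.5}$$

### 2.3. Pair windows

On $\mathfrak X_{m,d}$, or on any $\mathfrak X_{m,d}^{\le c}$, let $\mathcal P_w$ be the category of perfect complexes with pair weights at most $w$. Let $\mathcal P_{w,t}$ consist of those marked by $t$, and put $\mathcal P_{w,*}=\mathcal P_w$. Finally, define
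$$w_0=\lfloor N/2\rfloor+1,\qquad \mathcal B_i=\mathcal P_{w_0}(\mathfrak X_{i,0}).$$

On $\mathfrak X_{m,d}$ every flag of rank zero is regular. Write $\operatorname{Ind}_n$ for induction along flags of dimension $(n,n)$.

**Proposition 2.6.** *Let $2w>N+d+2$. The functor $\pi_n$ gives localizations*
$$\mathcal P_w\cap\ker\pi_{n+1}\to\operatorname{Perf}(\mathbb P^n)\otimes\mathcal P_{w-1},\qquad \mathcal P_{w,t}\cap\ker\pi_{n+1}\to\mathcal L_t\boxtimes\mathcal P_{w-1},$$
*with fully faithful right adjoint $\operatorname{Ind}_n$. In particular, $\mathcal P_{w-1}$ is admissible in $\operatorname{Perf}$.*

*Proof.* Let $P\in\mathcal P_{w-1}$. Let $\mu$ be the cocharacter of a summand $H(A')$, where $A'$ is regular of length $n'$. A $\mu$-stable flag has components of lengths $n_+$ and $n_-$ in $A'$ and in its dual.

A pair with character $e$ contributes $(N+d)(e+e^{-1})+e^2+e^{-2}$ to (2.4), and there are no mixed terms. Thus $\kappa=n_-(N+d+2)$. By Lemma 2.5, the $\mu$-weights of $\operatorname{Ind}_n(\mathcal L_t\boxtimes P)$ are bounded by
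$$n_+w+n_-(N+d+2-w)+(n'-n_+-n_-)(w-1).$$
This is at most $n'w$, with equality only for $n_+=n'$. The same lemma therefore gives
$$\pi_{n'}\operatorname{Ind}_n(\mathcal L_t\boxtimes P)=\mathcal L_t\boxtimes\operatorname{Ind}_{n-n'}(\mathcal L_t\boxtimes P),$$
interpreted as zero for $n'>n$.

Together with (2.3), this proves the first assertion. Applying it to all larger bounds shows that $\mathcal P_{w-1}$ is right admissible. It is stable under duals, so it is also left admissible. ∎

**Lemma 2.7.** *For $w\ge1$, the category $\mathcal P_w$ is generated by the Schur bundles $\Sigma^\nu U$ with $\nu_1-\nu_m\le w$ and their twists by characters of $\mathbb G_m^d$. The restriction $\mathcal P_w(\mathfrak X_{m,d})\to\mathcal P_w(\mathfrak X^{\le c}_{m,d})$ is a localization.*

*Proof.* A point of $X_{m,d}$ is a self-dual framed representation of the Kronecker quiver. By King's description of closed orbits [Ki], a polystable point is the sum of a point with trivial stabilizer and unframed summands $\tau_z\otimes\mathbb C^{n_z}$ with a symmetric form. Its stabilizer in $GL(U)$ is $\prod_zO(n_z)$. By (2.4), its Luna slice is
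$$\bigoplus_z\big(\operatorname{Sym}^2\mathbb C^{n_z}\oplus(\mathbb C^{n_z})^{\oplus(N+d)}\big) \tag{2.6}$$
plus a trivial representation.

Near such a point, an object of $\mathcal P_w$ has a minimal model built from representations whose weights have coordinates at most $w$. Each irreducible representation of this kind occurs in one of the stated bundles. Since $(\det U)^2$ descends to an ample line bundle on the good moduli space, these bundles generate.

By (2.1), $c(x)$ is constant on S-equivalence classes. So $\mathfrak X^{\le c}_{m,d}$ is the preimage of an open subset of the good moduli space. The category $\mathcal P_w$ is stable under tensoring with Koszul complexes pulled back from that space, and Thomason's localization argument applies. ∎

## 3. Windows and their filtrations

We now define a class of categories that is closed under two operations: removing a framing vector, and lowering the bound on pair weights.

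### 3.1. Windows

**Definition 3.1.** A *datum* is a tuple $\sigma=(m,d;u,l,s_+,s_-;w,t)$ of integers, except that $t$ may be $*$, such that
$$u-l=m+d+2,\qquad s_++s_-=N+d+2,\qquad s_\pm\le w.$$
It is *marked* if $t\ne*$. In that case we require $t=u$ if $s_+=w$, and $t=l+w$ if $s_-=w$.

Put $y^+(a)=u+as_+$ and $y^-(a)=l-as_-$. Let $\mathfrak U\subset\mathfrak A_{m,e}$ be good, with $e\le d$. The category $\mathcal W_\sigma(\mathfrak U)$ consists of the perfect complexes that

* have weights in $[y^-(a),y^+(a)]$ on every block of size $a$,
* have pair weights at most $w$, and
* are marked by $t$, if $\sigma$ is marked.

Write $\sigma^*$ for $\sigma$ with $t$ replaced by $*$. Duality exchanges $\sigma$ with $(m,d;-l,-u,s_-,s_+;w,w-t)$.

For marked $\sigma$ put
$$\rho M=R\Gamma(\mathbb P^1,\pi_1M\otimes\mathcal L_{t+1}^{-1}).$$
It vanishes exactly when $M$ is marked by $t$.

**Lemma 3.2.** *The functor $\rho$ maps $\mathcal W_{\sigma^*}$ to $\mathcal W_{\sigma'}$, where $\sigma'=(m-2,d;u-1,l+1,s_+,s_-;w,*)$.*

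*Proof.* By duality it suffices to prove the upper bound. If $s_+<w$, it follows from Lemma 2.3. If $s_+=w$, Lemma 2.4 with $j=0$ shows that the part of $\pi_1M$ of block weight $y^+(b)$ is a multiple of $\mathcal L_u=\mathcal L_t$. This part does not contribute to $\rho M$. ∎

**Lemma 3.3.** *For good $\mathfrak U\subset\mathfrak A_{m,d}$, the restriction $\mathcal W_\sigma(\mathfrak U)\to\mathcal P_{w,t}(\mathfrak U\cap\mathfrak X_{m,d})$ is fully faithful. It is an equivalence if $\delta\le1$ on $\mathfrak U$.*

*Proof.* We have
$$y^+(a)-y^-(a)=(m+d+2)(a+1)+(N-m)a.$$
So on a centre the weights differ by at most $(m+d+2)\Sigma^++(N-m)\Sigma^-$. This is less than $\eta_\lambda$ by (2.2), and (W1) applies. The argument uses only the block bounds.

If $\delta\le1$, each centre has a single block, and $[y^-(a),y^+(a)]$ contains exactly $\eta_\lambda$ integers. By (W2), an object of $\mathcal P_{w,t}$ has an extension $M$ satisfying the block bounds.

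Suppose that the largest pair weight of $M$ is $w'>w$. By Lemma 2.3, the weight $w'$ part has block weights in $[y^-+1,y^+-1]$. It vanishes on the semistable locus, so it vanishes by (W1), a contradiction. If $\sigma$ is marked, then $\rho M=0$ for the same reason, by Lemma 3.2. ∎

Let $\widetilde{\mathfrak U}$ be the preimage of $\mathfrak U$ under the map $\mathfrak A_{m,e+1}\to\mathfrak A_{m,e}$ forgetting the last vector. Let $\chi$ be the character of the last copy of $\mathbb G_m$ for which $\psi_{e+1}$ is a section of $U\otimes\chi^{-1}$. Pullback is fully faithful, and
$$\operatorname{Hom}(M,M'\otimes\chi^n)=0\quad(n>0) \tag{3.1}$$
for pulled-back complexes $M$ and $M'$. There is a semiorthogonal decomposition
$$\mathcal W_\sigma(\widetilde{\mathfrak U})=\big\langle\,\mathcal W_\sigma(\mathfrak U)\otimes\chi^n\,\big\rangle_{n\in\mathbb Z}. \tag{3.2}$$
The components of an object are the $\chi$-weight parts of its restriction to $\psi_{e+1}=0$.

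### 3.2. Removing a framing vector

Let $d\ge1$ and $s_+=w$. Let $\mathfrak V$ be the locus $\delta\le1$ in $\mathfrak A_{m,d-1}$, or in $\mathfrak A_{m,d-1}^{\le c}$. All semistable loci in this subsection carry the corresponding bound on $c(x)$.

Put $\mathcal H=\mathcal W_{\sigma^*}(\mathfrak V)$, and let $\mathcal H_j$ consist of its $j$-bounded objects. For large $j$ we have $\mathcal H_j=\mathcal H_\infty:=\mathcal W_{\sigma_\infty^*}(\mathfrak V)$, where
$$\sigma_\infty=(m,d-1;u-1,l,w-1,s_-;w,t).$$
By Lemma 3.3, restriction identifies $\mathcal H_\infty$ with $\mathcal P_w(\mathfrak X_{m,d-1})$.

On $\mathfrak V$, every flag of rank one is surjective and has semistable reduction. For $0\le j\le a$ and $P\in\mathcal P_{w-1}(\mathfrak X_{m-2a-1,d-1})$, define
$$R_{a,j}(P)=\operatorname{Ind}(\mathcal L_{u-j}\boxtimes P),$$
using flags of dimension $(a+1,a)$.

**Proposition 3.4.** *The functor $\partial_j:\mathcal H_j\to\mathcal P_{w,u-j}(\mathfrak X_{m-2j-1,d-1})$ has kernel $\mathcal H_{j+1}$ and a fully faithful right adjoint. The image $\mathcal S_j$ of the adjoint is generated by the objects $R_{a,j}(P)$. Hence*
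$$\mathcal H=\langle\mathcal S_0,\mathcal S_1,\dots,\mathcal H_\infty\rangle .$$

*Proof.* We first show that $R=R_{a,j}(P)$ lies in $\mathcal H_j$.

At a point with a block $I_b$, every flag of rank one contains $I_b$. The stable flags are $I_b\oplus A_0$ with $A_0$ regular, and $\kappa=0$. Lemma 2.5 bounds the block weights of $R$ above by $y^+(b)-j$.

By (2.5), with $d-1$ in place of $d$, the block weight of $\omega$ is $y^+(b)-y^-(b)-a$. Applying Lemma 2.5 to $R^\vee$ bounds the block weights of $R$ below by $y^-(b)+a-j\ge y^-(b)$.

Now consider a pair with character $e$. Let $\epsilon$ be the character of the rank one part of a stable flag. The terms of (2.4) involving $e$ are
$$(N+d-1)e^{\pm1}+e^{\pm2}+(\epsilon-\epsilon^{-1})e^{\pm1}.$$
A stable flag contains neither half of the pair, its positive half, or its negative half. The corresponding bounds are $(w-1)+1$, $w$, and $-w+N+d+2$. All are at most $w$, so $R\in\mathcal H_j$.

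The second part of Lemma 2.5 gives $\partial_jR=\operatorname{Ind}_{a-j}(\mathcal L_{u-j}\boxtimes P)$. For $M\in\mathcal H_j$, Lemma 2.4 and (2.3) show that $\partial_j$ induces isomorphisms
$$\operatorname{Hom}(M,R)=\operatorname{Hom}(\partial_{a,j}M,P)=\operatorname{Hom}(\partial_jM,\partial_jR).$$
The objects $\partial_jR$ generate the target by Proposition 2.6, because $2w>N+(d-1)+2$. This gives the adjoint. The kernel was identified in Lemma 2.4. ∎

Now let $\sigma$ be marked, so that $t=u$. Put $\mathcal M=\mathcal W_\sigma(\mathfrak V)\subset\mathcal H$.

**Proposition 3.5.**

1. *There is a decomposition $\mathcal M=\langle\mathcal S',\mathcal W_{\sigma_\infty}(\mathfrak V)\rangle$. Here $\mathcal S'$ consists of the objects vanishing on the semistable locus, and $\partial_0:\mathcal S'\to\mathcal P_{w,u}(\mathfrak X_{m-1,d-1})$ is an equivalence.*
2. *There is a decomposition $\mathcal H=\langle\mathcal N,\mathcal M\rangle$ compatible with lowering $c$.*

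*Proof.* We compute on $\mathfrak X_{m,d}\subset\widetilde{\mathfrak V}$, which does not change Hom spaces by Lemma 3.3.

There $\psi_d$ is nonzero on the space $E$ of a rank one flag. Its kernel defines a regular flag of length $a$, and what remains is a flag of dimension $(1,0)$ in the reduction. Write $J_yP$ for the pullback of $\operatorname{Ind}(U_+^y\boxtimes P)$ along this last flag. Then $R_{a,j}(P)$ becomes $\operatorname{Ind}_a(\mathcal L_{u-j}\boxtimes J_{u-j}P)$, and so
$$\operatorname{Hom}(M,R_{a,j}(P))=\operatorname{Hom}(\pi_aM,\mathcal L_{u-j}\boxtimes J_{u-j}P). \tag{3.3}$$
Since $\psi_d$ identifies the line $U_+$ with $\chi$, we also have $J_{y+1}P=J_yP\otimes\chi$.

Let $\mathcal S$ be generated by all the $\mathcal S_j$, and $\mathcal S_{\ge1}$ by those with $j\ge1$. If $M$ is marked by $u$ and $1\le j\le a$, then (3.3) vanishes, because $H^*(\mathbb P^a,\mathcal O(-j))=0$. Thus $\mathcal M$ is left orthogonal to $\mathcal S_{\ge1}$.

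The functor $J_y$ is pullback to $\mathfrak X_{m-2a-1,d-1}\times[V/\mathbb G_m]$ in a fixed weight, followed by pushforward along a closed immersion. So it has a left adjoint. By (3.3) and the admissibility of $\mathcal P_{w-1}$, each $R_{a,j}$ has a left adjoint, and $\mathcal S_{\ge1}$ is left admissible.

Write $\mathcal S=\langle\mathcal S_{\ge1},\mathcal S''\rangle$. Then $\partial_0$ is an equivalence on $\mathcal S''$. We claim that every $S\in\mathcal S''$ is marked.

By Lemma 3.2 and Proposition 3.4 for $\sigma'$, the object $\rho S$ is generated by the objects $R'_{a-1,j-1}(P)$ for that datum, with $1\le j\le a$. Let $\alpha:\mathbb P^1\times\mathbb P^{a-1}\to\mathbb P^a$ be the addition of divisors. By (3.3) and duality on $\mathbb P^1$, the complex $\operatorname{Hom}(\rho S,R'_{a-1,j-1}(P))$ is a shift of
$$\operatorname{Hom}\big(\pi_aS,\ \alpha_*(\mathcal L_{u-1}\boxtimes\mathcal L_{u-j})\boxtimes J_{u-j}P\big).$$
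The source of $\alpha$ is a divisor of bidegree $(a,1)$ in $\mathbb P^1\times\mathbb P^a$. Hence
$$\alpha_*(\mathcal L_{u-1}\boxtimes\mathcal L_{u-j})=\mathcal L_{u-j}^{\oplus j}\oplus\mathcal L_{u-j-1}^{\oplus(a-j)}.$$
The summands of the first kind contribute $\operatorname{Hom}(S,R_{a,j}(P))=0$. Those of the second kind contribute $\operatorname{Hom}(S,R_{a,j+1}(P)\otimes\chi)$, which vanishes by (3.1). Therefore $\rho S=0$, as claimed.

It follows that $\mathcal S''=\mathcal S'$ and $\mathcal H=\langle\mathcal S_{\ge1},\mathcal S',\mathcal H_\infty\rangle$. A marked object has no component in $\mathcal S_{\ge1}$, so its last component is marked. This proves (1).

For (2), consider the objects $L=\operatorname{Ind}_n(\mathcal L_{u-j}\boxtimes P)$ on $\mathfrak X_{m,d-1}$, with $1\le j\le n$. They are right orthogonal to $\mathcal P_{w,u}$, and together with it they generate $\mathcal P_w$.

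Extend each $L$ to $\widetilde L\in\mathcal H$ by Lemma 3.3, using the datum $(m,d-1;u,l+1,w,s_--1;w,*)$. By (W1), $\operatorname{Hom}(M,\widetilde L)$ is computed on the semistable locus for every $M\in\mathcal H$. Let $\mathcal N$ be generated by $\mathcal S_{\ge1}$ and the $\widetilde L$. It is right orthogonal to $\mathcal M$. The two together contain $\mathcal S$ and generate $\mathcal H/\mathcal S=\mathcal P_w$, so they generate $\mathcal H$. ∎

### 3.3. The recursion

For $e\le d$, let $\mathcal D^e_{\sigma,c}$ consist of the objects of $\mathcal W_\sigma(\mathfrak A_{m,e}^{\le c})$ supported on the locus $c(x)=c$.

Call $(\sigma,c)$ *complete* if every object of $\mathcal P_{w,t}(\mathfrak X_{m,d}^{\le c})$ with this support extends to an object of $\mathcal D^d_{\sigma,c}$. By Lemma 3.3 the extension is unique. The same lemma, applied with $c-1$, shows that an object of $\mathcal W_\sigma$ has this support as soon as its semistable restriction does.

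**Theorem 3.6.** *Let $(\sigma,c)$ be complete, with $w>w_0$ if $\sigma$ is marked. Then $\mathcal D^0_{\sigma,c}$ has a filtration with factors $\mathcal B_i$. The multiplicity of $\mathcal B_i$ is the coefficient of $\xi^cv^{m-i}$ in*
$$(1+\xi v)^d(1-v^2)^{\varepsilon-2(w-w_0)},$$
*where $\varepsilon=1$ if $\sigma$ is marked and $\varepsilon=0$ otherwise.*

*Proof.* We use induction on $d+w$. Each filtration below is defined by weight conditions, and its functors commute with forgetting framing vectors. By (3.2) and Lemma 1.1, it suffices to construct it on one of the categories $\mathcal D^e$.

*Case 1: $d=0$.* If $c>0$, the category is zero by Lemma 3.3. If $c=0$, it is $\mathcal P_{w,t}(\mathfrak X_{m,0})$. Apply Proposition 2.6 until the bound reaches $w_0$. Each unmarked step contributes $\sum_n(n+1)v^{2n}=(1-v^2)^{-2}$, and a marked step contributes $(1-v^2)^{-1}$.

*Case 2: $d\ge1$ and $s_\pm<w$.* For $M\in\mathcal D^d_{\sigma,c}$, Lemma 2.3 puts the block weights of $\pi_nM$ in $[y^-+n,y^+-n]$. So $\pi_nM$ vanishes if it vanishes on the semistable locus.

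If $\pi_{n+1}M=0$, the Beilinson components of $\pi_nM$ lie in $\mathcal D^d_{\sigma^{(n)},c}$, where
$$\sigma^{(n)}=(m-2n,d;u-n,l+n,s_+,s_-;w-1,*).$$
The functors of Proposition 2.6 preserve the support condition by (2.1). That proposition and the completeness of $(\sigma,c)$ show that each $(\sigma^{(n)},c)$ is complete. They also give a filtration in which $\mathcal D^d_{\sigma^{(n)},c}$ occurs $n+1$ times, or once if $\sigma$ is marked. The formula follows as in Case 1.

*Case 3: $d\ge1$ and $s_+=w$.* By completeness and Lemma 3.3, restriction identifies $\mathcal D^d_{\sigma,c}$ with the supported part of $\mathcal W_\sigma(\widetilde{\mathfrak V})$. By (3.2), it identifies $\mathcal D^{d-1}_{\sigma,c}$ with the supported part of $\mathcal W_\sigma(\mathfrak V)$.

We claim that if $M\in\mathcal D^{d-1}_{\sigma,c}$ is $j$-bounded, then $\partial_jM\in\mathcal D^{d-1}_{\sigma_j,c-1}$, where
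$$\sigma_j=(m-2j-1,d-1;u-j,l+j+2,w,s_--1;w,u-j).$$
The pair bound, the support and the marking are clear from Lemma 2.4. Let $y$ be a weight of $\partial_jM$ on a block of size $b$. Then $(u-j+jw,y)$ is a joint weight of $M$ at a point with blocks $I_j$ and $I_b$.

For the upper bound, degenerate $I_j$ to $I_0$ and $j$ pairs. By the proof of Lemma 2.4, all these pairs have weight $w$. Lemma 2.3 gives $y\le u-j+bw$.

For the lower bound, deform $p$ by a pencil of pairings between the spaces $E$ of the two blocks. The kernel vectors of $I_j$ and $I_b$ have degrees $j$ and $b$ in $z$. Evaluation on them maps these pencils onto $H^0(\mathbb P^1,\mathcal O(j+b+1))$. Choose a subspace $\mathbb A^{j+b+2}$ mapping isomorphically.

At a nonzero point of this subspace the two kernel vectors pair nontrivially. So $c(x)$ drops by two, and $M$ vanishes there. The two blocks act on the subspace through $(1,1)$, and the first coordinate of our weight is maximal. Lemma 2.2 gives $y-(j+b+2)\ge y^-(b)$. This proves the claim.

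By Lemma 3.3, $\partial_jM$ now vanishes if it vanishes on the semistable locus. By induction on $j$, an object $M$ is therefore $j$-bounded exactly when its restriction to $\mathfrak V$ is.

Propositions 3.4 and 3.5 thus give a filtration of $\mathcal D^{d-1}_{\sigma,c}$ with factors $\mathcal D^{d-1}_{\sigma_j,c-1}$ and $\mathcal D^{d-1}_{\sigma_\infty,c}$, and show that all of these are complete. Here $j$ runs over all $j\ge0$ if $\sigma$ is unmarked, and $j=0$ if it is marked. The new marked data have $w>w_0$, because $2w\ge N+3$.

Let $G$ be the asserted series for $\sigma_\infty$. In the marked case the factors add up to $G+\xi vG$. In the unmarked case they add up to
$$G+\sum_{j\ge0}\xi v^{2j+1}(1-v^2)G=(1+\xi v)G.$$

*Case 4: $d\ge1$ and $s_-=w$.* This is dual to Case 3. ∎

## 4. The flop and the decomposition of $D^b(Y)$

Return to $h=N-2m-2\ge1$, and put $w=N-m$. Then $w=m+h+2$ and $2w=N+h+2$, so
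$$\sigma=(m,h;w,0,w,w;w,w)$$
is a marked datum.

Let $\mathcal K^e\subset\operatorname{Perf}(\mathfrak A_{m,e})$ be generated by the bundles $\Sigma^\nu U$ with $w\ge\nu_1\ge\dots\ge\nu_m\ge0$ and their twists by characters of $\mathbb G_m^e$. These bundles lie in $\mathcal W_\sigma$.

Their weights differ by at most $w(\Sigma^++\Sigma^-)$. For $d=h$, formula (2.2) and (W1) show that restriction to either semistable locus is fully faithful on $\mathcal K^h$.

On the locus where $\phi$ is injective these bundles generate, by Kapranov's theorem [Ka]. Their sum is therefore a tilting bundle on a smooth variety that is projective over an affine variety. Its endomorphism algebra has finite global dimension. Consequently $\mathcal K^h$ is right admissible in $\operatorname{Perf}(\mathfrak X_{m,h})$. Passing to components in (3.2) gives $\mathcal K^0\simeq D^b(Y)$, again with a tilting bundle.

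### 4.1. The flop

**Lemma 4.1.** *Let $M,M'\in\mathcal P_{w,w}(\mathfrak X_{m,h})$. If there are no maps from $M$ to any twist of $M'$ by a character of $\mathbb G_m^h$, then there are no maps in the opposite direction either.*

*Proof.* Let $\Gamma$ denote derived $GL(U)$-invariant sections. Let $Z$ be the good moduli space for the action of $GL(U)$ on the semistable locus.

By (2.6), the action is free with closed orbits outside codimension two. The determinant of $X_{m,h}$ is trivial, so $Z$ is Gorenstein with trivial dualizing sheaf. For every perfect complex $G$, we obtain a natural map from $\Gamma(G^\vee)$ to the Grothendieck dual of $\Gamma(G)$ over the affine quotient. It suffices to prove that this is an isomorphism for $G=M^\vee\otimes M'$.

This $G$ has pair weights at most $2w$, and its weight $2w$ part is a multiple of $\mathcal L=(\det U_+)^w(\det U_-)^{-w}$. By Proposition 2.6 with the bound $2w$, it is generated by $\mathcal P_{2w-1}$ and by objects $\operatorname{Ind}_n(\mathcal L\boxtimes P)$ with $n\ge1$.

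For an induced object, $\Gamma$ vanishes by (2.3). By (2.5), its dual is induced from $(\det U_+\otimes\det U_-)^{-n}=\mathcal O_{\mathbb P^n}(-n)$. This line bundle is acyclic, so $\Gamma$ vanishes on the dual as well.

For $\mathcal P_{2w-1}$ we argue locally on $Z$. We use Van den Bergh's criterion [VdB], in the form of [ŠVdB1, §4.4]. For a representation with stable points and weights $\beta_i$, a module of covariants is Cohen–Macaulay if its highest weight $\gamma$ satisfies
$$\gamma+2\bar\rho\in\sum_i(-1,0]\,\beta_i,$$
where $2\bar\rho$ is the sum of the positive roots.

The weights of (2.6) include the roots of $\prod SO(n_z)$, the weights $\pm2e_i$, and $N+h$ copies of $\pm e_i$. So the criterion holds whenever $|\gamma_i|<N+h+2=2w$. The relevant modules of covariants are thus Cohen–Macaulay, and the natural map is an isomorphism because it is one in codimension one. ∎

**Theorem 4.2.** *Restriction is an equivalence $\mathcal K^h\to\mathcal P_{w,w}(\mathfrak X_{m,h})$.*

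*Proof.* Use the notation of §3.2, with no bound on $c(x)$. By Lemma 3.3 and (3.2), the target is generated by the twists of $\mathcal M$. So it suffices to show that $\mathcal K^{h-1}=\mathcal M$.

The subcategory $\mathcal K^h$ is right admissible. By Lemma 4.1, its right orthogonal in $\mathcal P_{w,w}$ is also left orthogonal to it. Hence $\mathcal K^h$ is a direct factor, and $\mathcal M=\mathcal K^{h-1}\times\mathcal R$ for some $\mathcal R$.

A product decomposition passes to thick subcategories and to the targets of localizations. By Proposition 3.5, the functor $\partial_0$ and restriction to the semistable locus are localizations of $\mathcal M$ with no common kernel. Their targets are the categories $\mathcal P_{w,w}(\mathfrak X_{m',h-1})$ for $m'=m-1$ and $m'=m$. In each target, the first factor contains all $\Sigma^\nu U$ with $\nu\in[0,w]^{m'}$. We show that the second factor is zero.

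By Proposition 2.6, it suffices to check this in each category $\mathcal P_{w-1}(\mathfrak X_{m'-2n,h-1})$. Applying $\pi_n$ to $\Sigma^{(w^n,\nu,0^n)}U$ shows that the first factor there contains every $\Sigma^\nu U$ whose entries all lie in $[0,w-1]$, or all lie in $[1,w]$.

For a vector bundle $P$, multiplication by $\det p_1$ is a generic isomorphism $P\to P\otimes(\det U)^2$, up to a character. So these two bundles have components of equal rank in the second factor. If one of them lies in the first factor, so does the other.

The first factor therefore contains all the generators in Lemma 2.7. Hence $\mathcal R=0$. ∎

### 4.2. Proof of Theorem B

By Lemma 2.7, lowering $c$ is a localization on $\mathcal P_w(\mathfrak X_{m,h})$. By Lemma 3.3, (3.2) and Lemma 1.1, it is a localization on $\mathcal H$. By Proposition 3.5(2) and Lemma 1.1, it is a localization on $\mathcal M=\mathcal K^{h-1}$.

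This last localization factors as
$$\mathcal K^{h-1}\to\mathcal W_\sigma(\mathfrak A^{\le c}_{m,h-1})\to\mathcal W_\sigma(\mathfrak V^{\le c}).$$
The second arrow is fully faithful, by Lemma 3.3 applied after pullback to $\mathfrak A_{m,h}$. So it is an equivalence, and the first arrow is a localization. By (3.2), each $(\sigma,c)$ is complete.

By Lemma 1.1, the functors $\mathcal K^0\to\mathcal W_\sigma(\mathfrak A^{\le c}_{m,0})$ are also localizations. Their kernels give a filtration of $\mathcal K^0=D^b(Y)$ with factors $\mathcal D^0_{\sigma,c}$, $0\le c\le m$.

Refine this filtration by Theorem 3.6. Since $w-w_0=\lceil h/2\rceil$, setting $\xi=1$ gives the stated multiplicities.

It remains to see that the filtration is semiorthogonal. The invariants of $X_{i,0}$ are generated by the coordinates of $\phi_*p$. So Hom complexes in $\mathcal B_i$ have finitely generated cohomology over $\mathcal O(B)$.

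Let $F:\mathcal A\to\mathcal B_i$ be a step of the filtration, where by induction $\mathcal A$ is a semiorthogonal component of $D^b(Y)$. For $P\in\mathcal B_i$, the functor $\operatorname{Hom}(F(-),P)$, composed with the projection to $\mathcal A$, defines a finitely generated module over the tilting algebra of $Y$. This module is perfect, so the functor is representable.

Thus $F$ has a right adjoint, which is fully faithful because $F$ is a localization. We obtain $\mathcal A=\langle\mathcal B_i,\ker F\rangle$. ∎

## 5. Clifford modules and symmetric powers

Choose coordinates in which the quadrics are $q_1=\sum x_s^2$ and $q_2=\sum z_sx_s^2$. They define a linear function $W$ on $B$. If $\phi_s\in U^\vee$ are the components of $\phi$, then
$$W=\sum_sp(z_s)(\phi_s,\phi_s).$$

For a $B$-linear category $\mathcal A$, graded by the scaling of $p$, let $\operatorname{MF}(\mathcal A)$ be its category of graded matrix factorizations of $W$. This is the category of modules in $\mathcal A$ over the Koszul algebra of $W$, modulo the free modules, completed under direct summands.

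This construction preserves graded $B$-linear equivalences and semiorthogonal decompositions [PT, §2]. Since $F_k$ is the zero locus of a regular section of $(\operatorname{Sym}^2\mathcal U^\vee)^{\oplus2}$, Isik's theorem gives $\operatorname{MF}(D^b(Y))\simeq D^b(F_k)$ [Is].

**Proposition 5.1.** *There is an equivalence $\operatorname{MF}(\mathcal B_i)\simeq D^b(\mathsf S^i)$.*

*Proof.* **Step 1: reduction to Clifford modules.** At a critical point of $W$ we have $p(z_s)\phi_s=0$ and $\sum\phi_s^2=\sum z_s\phi_s^2=0$.

If $p(z)e=0$ over $\mathbb C(z)$, the first equation gives $p_1(e,\phi_s)=p_2(e,\phi_s)=0$ for all $s$. So at a critical point of $\mathfrak X_{i,0}$ we must have $\det p\not\equiv0$. The kernels of the $p(z_s)$ are then linearly independent, and the second equation forces $\phi=0$.

The critical locus is therefore the stack $\mathcal Y$ of regular pencils, whose good moduli space is $\pi:\mathcal Y\to\mathbb P^i$.

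Let $\mathrm{Cl}$ be the sheaf of Clifford algebras of $W$ on $\mathcal Y$, generated by $U^\vee\otimes V$. Matrix factorizations are generated by sheaves on the critical locus [Or], and the Koszul factorization of the zero section has endomorphism algebra $\mathrm{Cl}$ [Dy]. After changing the grading by a central cocharacter, restriction to $\phi=0$ therefore identifies $\operatorname{MF}(\mathfrak X_{i,0})$ with $\operatorname{Perf}(\mathcal Y,\mathrm{Cl})$.

By Proposition 2.6, $\mathcal B_i$ is the semiorthogonal component cut out by the functors $\pi_n$ for all bounds above $w_0$. Hence $\operatorname{MF}(\mathcal B_i)$ consists of the Clifford modules with pair weights at most $w_0$.

**Step 2: a local generator.** Choose a $g$-dimensional subspace $V_0\subset V$ isotropic for both quadrics [Re], and put
$$\mathbb S=\mathrm{Cl}/\mathrm{Cl}\cdot(U^\vee\otimes V_0).$$
Its pair weights are at most $N-g=w_0$.

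The subspace $V_0$ misses the vertices of the singular quadrics. Locally on $\mathbb P^1$, the pencil of quadrics is therefore the sum of $g$ hyperbolic planes and a form $q^0$ of rank $r=N-2g\in\{1,2\}$. This is the hyperbolic reduction of [KS]. The form $q^0$ is simply degenerate at the points $z_s$ and nondegenerate elsewhere.

Work over the henselization of $\mathbb P^i$ at a divisor $\sum n_zz$. There $\mathcal Y$ is the stack of tuples of symmetric matrices $A_z$ of size $n_z$, modulo $H=\prod O(n_z)$.

The algebra $\mathrm{Cl}$ is Morita equivalent to the Clifford algebra $\mathrm{Cl}^0$ of $\bigoplus_zq^0(A_z)$. Under this equivalence $\mathbb S$ becomes $\mathrm{Cl}^0$, and the bound $w_0$ becomes $r$. At the closed point, $\mathrm{Cl}^0$ is the graded tensor product of a nondegenerate Clifford algebra and an exterior algebra $\Lambda K$. The nondegenerate part involves $f_z$ copies of $\mathbb C^{n_z}$, and the radical $K$ involves $r-f_z$ copies.

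We claim that the modules with pair weights at most $r$ are generated by the $\mathrm{Cl}^0\otimes\theta$, where $\theta$ runs over the characters of $H/H^\circ$.

Take a minimal projective resolution of such a module and restrict it to the closed point. For a pair cocharacter, the part of largest weight is a bounded minimal complex of free modules over the exterior algebra of the fixed part of $K$. It has nonzero cohomology. So every term of the resolution has pair weights at most $r$.

An indecomposable term has fibre $\Lambda K\otimes T$, where $T$ is a simple equivariant module over the nondegenerate part. The $z$-coordinates of the weights of $T$ are at most $f_z$.

Let $S_n$ be the spin representation, and put $S=\boxtimes_zS_{n_z}^{\otimes f_z}$. As a representation of $\prod\operatorname{Spin}(n_z)$, the module $T$ is a sum of terms $S\otimes T'$ with $T'$ irreducible. The $z$-coordinates of the weights of $T'$ are at most $f_z/2$ and are congruent to $f_z/2$ modulo $\mathbb Z$.

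Since $f_z\le2$, each factor of $T'$ is trivial, a constituent of $S_{n_z}$, or a constituent of an exterior power of $\mathbb C^{n_z}$, according as $f_z=0,1,2$. Thus $T'$ occurs in $S\simeq S^\vee$, and $T$ has nonzero $H^\circ$-invariants. Our projective module is then a summand of some $\mathrm{Cl}^0\otimes\theta$, which proves the claim.

If $f_z\ge1$, the volume element of a nondegenerate copy of $\mathbb C^{n_z}$ gives $\mathrm{Cl}^0\otimes\det_z\simeq\mathrm{Cl}^0$.

**Step 3: even $N$.** Here every $f_z\ge1$, so $\mathbb S$ is a local projective generator. Hence $\operatorname{MF}(\mathcal B_i)\simeq\operatorname{Perf}(\mathcal E)$, where $\mathcal E=\pi_*\mathcal End(\mathbb S)$. Locally $\mathcal E=(\mathrm{Cl}^0)^H$. It is reflexive, because $\pi$ is flat.

The even Clifford algebra of $q^0$ is $\mathcal O_C$. Over reduced divisors, $\mathcal E$ is the tensor product of these algebras at the $i$ points, so there it agrees with $\mathcal O_{\operatorname{Sym}^iC}$.

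At a general point of the discriminant, one $n_z$ equals two and $q^0$ is hyperbolic. The corresponding factor of $\mathcal E$ is the algebra of $O(2)$-covariants of $\operatorname{End}(\Lambda^\bullet\mathbb C^2)$. This algebra is $R\times R[A_z]\times R$, where $R$ is the ring of invariants of $A_z$, and it is regular.

So $\mathcal E$ is commutative and normal, and $\mathcal E=\mathcal O_{\operatorname{Sym}^iC}$.

**Step 4: odd $N$.** Now $f_z=0$ exactly when $z$ is one of the $z_s$.

Restriction to diagonal matrices shows that the $SO(n_z)$-covariants of a factor of $\mathrm{Cl}^0$ are spanned over the invariants by $1$ and the volume element $\omega_z$. If $z=z_s$, then $\omega_z$ transforms by $\det_z$, and $\omega_z^2$ is a local equation of $H_s$.

For $I\subset\{1,\dots,N\}$, define $\mathbb S_I\subset\mathbb S$ locally as the image of right multiplication by $\prod_{s\in I}\omega_{z_s}$. These locally free submodules glue, because in codimension one they are obtained by taking the radical along each $H_s$ with $s\in I$.

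By Step 2, the $\mathbb S_I$ are local projective generators. Inside the function field of $\mathbb P^i$ we have
$$\pi_*\mathcal Hom(\mathbb S_I,\mathbb S_J)=\mathcal O\Big(-\sum_{s\in J\setminus I}H_s\Big).$$
The line bundles $\mathcal O(-\frac12\sum_{s\in I}H_s)$ are local projective generators on the root stack $\mathsf S^i$ and have the same sheaves of homomorphisms. This gives the equivalence. ∎

*Proof of Theorem A.* Apply $\operatorname{MF}$ to Theorem B and use Proposition 5.1. Put $j=k+1-i$.

If $N=2g+2$, then $h=2g-2k-2$ and the series in Theorem B is $(1+v)(1-v)^{1-h}$. Its coefficient of $v^j$ is
$$\binom{h-2+j}{j}+\binom{h-3+j}{j-1}=\binom{2g-4-k-i}{k+1-i}+2\binom{2g-4-k-i}{k-i}.$$

If $N=2g+1$, then $h=2g-2k-3$ and the series is $(1-v)^{-h}$. Its coefficient of $v^j$ is
$$\binom{h-1+j}{j}=\binom{2g-3-k-i}{k+1-i}.\qquad∎$$
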